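\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Uniqueness and New Phases of Charged Dilatonic Black Holes in Gravity's Rainbow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known charged dilatonic black holes of gravity's rainbow rest on an ansatz that ties the dilaton to the area of the spheres. We drop this ansatz and keep the action and the asymptotics. For spherical symmetry, $\Lambda<0$, dilaton coupling $0<\alpha<1$ and arbitrary rainbow functions, we prove that the known solutions are the only static black holes if and only if $\alpha^2\geq4/5$. The same condition is necessary and sufficient for all of them to minimize the mass at fixed entropy and charge. For every $\alpha^2<4/5$ we prove that new black holes exist, which are radially stable and have lower mass and free energy. At low pressure they displace the small black hole phase and remove the known coexistence line from the equilibrium phase diagram. They exist even for $7/9\leq\alpha^2<4/5$, where no known solution has a radial instability.
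\end{abstract}

\maketitle

\section{Introduction}

In gravity's rainbow, a probe of energy $\varepsilon$ in Planck units sees a metric deformed by two functions $f(\varepsilon)$ and $g(\varepsilon)$ \cite{MS}. Hendi, Faizal, Eslam Panah and Panahiyan \cite{HFEP} applied this deformation to Einstein-Maxwell-dilaton gravity with two Liouville terms. They obtained the rainbow version of the black holes of Refs. \cite{CHM,Sheykhi} and studied their thermal stability and Van der Waals behavior. Related work covers nonlinear electrodynamics \cite{HEPM}, critical exponents \cite{DKS} and a proposed zeroth order transition \cite{DSM}.

These studies write the area radius as $rR(r)$ and impose $R=e^{\alpha\Phi}$, where $\Phi$ is the dilaton. Their phase diagrams therefore compare the members of a single family. Such a diagram describes equilibrium only if no other black hole with the same asymptotics has lower free energy. The general analyses of Refs. \cite{PW,CGS} concern a single Liouville term and do not decide this question.

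The closest earlier results come from higher dimensions. For $\alpha^2=p/(p+2)$ with integer $p\geq2$, the theory is a reduction of Einstein-Maxwell-AdS gravity on an Einstein manifold $X^p$, and the known solutions lift to black holes with horizon $S^2\times X^p$ \cite{GK}. Small neutral black holes with a product horizon of dimension below nine are linearly unstable \cite{GH,Hartnoll}, and the charged perturbation equations are given in Ref. \cite{KI}. Hartnoll asked whether stable solutions exist to replace the unstable ones \cite{Hartnoll}. Horowitz, Wang and Ye constructed additional neutral black holes numerically in six and seven dimensions \cite{HWY}, building on Ref. \cite{AUW}. The critical dimension nine corresponds to $\alpha^2=7/9$.

Here we settle the nonlinear question in spherical symmetry, for every charge and every real $\alpha$ between $0$ and $1$. The dividing value turns out to be $\alpha^2=4/5$. At and above it, the ansatz follows from the static field equations, and the known solutions saturate a Penrose-type inequality. Below it, both statements fail and new black holes appear. We obtain these by an existence proof and not in closed form.

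In the next two sections we reduce the field equations and compute the thermodynamical quantities. We then treat the ranges $\alpha^2\geq4/5$ and $\alpha^2<4/5$ in turn. Radial stability and the phase structure follow, and we end with some remarks.

\section{Charged dilatonic black holes without the ansatz}

The action and the potential are those of Ref. \cite{HFEP} for a spherical horizon,
\begin{equation}
\mathcal I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[\mathcal R-2(\nabla\Phi)^2-V-e^{-2\alpha\Phi}F_{\mu\nu}F^{\mu\nu}\right],\qquad
V=\frac{2\alpha^2g^2(\varepsilon)}{b^2(\alpha^2-1)}e^{2\Phi/\alpha}+2\Lambda e^{2\alpha\Phi}.
\end{equation}
Unless stated otherwise, $0<\alpha<1$ and $\Lambda<0$. Outside a horizon, the general spherically symmetric fields with electric charge are
\begin{equation}
ds^2=-\frac{Ne^{2\delta}}{f^2(\varepsilon)}dt^2+\frac1{g^2(\varepsilon)}\left[\frac{d\rho^2}{N}+\rho^2d\Omega^2\right],\qquad
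F_{t\rho}=\frac{qe^{\delta+2\alpha\Phi}}{\rho^2},
\end{equation}
where $N$, $\delta$ and $\Phi$ depend on $t$ and $\rho$.

At a given probe energy, we measure $\rho$ in units of $b$ and $t$ in units of $fb/g$. This sets $f=g=b=1$, with $\Lambda$ and $q$ standing for $b^2\Lambda/g^2$ and $fq/b$. The physical mass, temperature, entropy and charge are recovered by multiplying by $b/fg$, $g/fb$, $b^2/g^2$ and $b/g$. Our results therefore hold for any rainbow functions. We abbreviate
\begin{equation}
a=\alpha^2,\quad A=a(1+a),\quad \gamma=\frac a{1+a},\quad \sigma=\frac{2(1-a)}{1+a},\quad \lambda=(1-a)|\Lambda|,\quad z=(1-a)q^2 .
\end{equation}

With $\Pi=\Phi_t/(Ne^\delta)$, where subscripts denote derivatives, the field equations are
\begin{gather}
(\rho N)_\rho=1-\frac{\rho^2V}2-\frac{q^2e^{2\alpha\Phi}}{\rho^2}-\rho^2N(\Phi_\rho^2+\Pi^2),\qquad
\delta_\rho=\rho(\Phi_\rho^2+\Pi^2),\qquad N_t=-2\rho N\Phi_t\Phi_\rho, \label{Ein}\\
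\Box\Phi=\frac{V_\Phi}4+\frac{\alpha q^2e^{2\alpha\Phi}}{\rho^4}.
\end{gather}
The remaining Einstein equation follows from the Bianchi identity. Equations (\ref{Ein}) imply $\Box\ln\rho=\rho^{-2}-V/2-q^2e^{2\alpha\Phi}\rho^{-4}$. Both $q$ and $\Lambda$ then cancel from the equation for one combination of the fields,
\begin{equation}
\psi=\frac{2\Phi}\alpha+2\ln\rho,\qquad \Box\psi=\frac{2(1-e^\psi)}{\rho^2}. \label{Liou}
\end{equation}
The ansatz of Ref. \cite{HFEP} gives $\psi=0$.

We use the radial coordinate $r=\rho^{1+a}$ of Ref. \cite{HFEP}, denote $\partial_r$ by a prime, and define
\begin{equation}
H=(1-a^2)re^{-a\psi}N,\qquad w(\psi)=(1-a)e^{-a\psi}+ae^{(1-a)\psi},\qquad j(r)=\lambda r^\sigma-\frac z{r^2}.
\end{equation}
The function $j$ is increasing, and $w$ is convex with minimum $w(0)=1$. With $\varpi=(d\rho/dr)\psi_t/(Ne^\delta)$, the first and last of Eqs. (\ref{Ein}) become
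\begin{equation}
H'=w+j-\frac A4rH(\psi'^2+\varpi^2),\qquad H_t=-\frac A2rH\psi_t\psi'. \label{H}
\end{equation}
We also put
\begin{equation}
\theta(r)=\frac A4\int_r^\infty r\psi'^2dr,\qquad E=e^{-\theta},\qquad h=EH. \label{theta}
\end{equation}
Up to terms quadratic in $\psi_t$, we have $e^\delta=(1+a)\rho^ae^{-a\psi}E$, and Eq. (\ref{Liou}) reads
\begin{equation}
\frac{\sigma^2r^{1+\sigma}}{4h}\psi_{tt}=(rh\psi')'+\frac2AEw_\psi . \label{wave}
\end{equation}
For a static solution with a regular horizon at $r_+$, the exact equations are therefore
\begin{equation}
h=\int_{r_+}^rE(w+j)\,dr,\qquad \frac A2rh\psi'=-\int_{r_+}^rEw_\psi\,dr. \label{static}
\end{equation}

Setting $\psi=0$ gives
\begin{equation}
H=\mu_0(r)-\mu_0(r_+),\qquad \mu_0(r)=r+\frac{\lambda r^{1+\sigma}}{1+\sigma}+\frac zr. \label{known}
\end{equation}
This is the solution of Ref. \cite{HFEP}, whose metric function is $\Psi=(2/\sigma)r^{-\sigma/2}H$. We call it the \emph{known solution}. It requires $r_+\geq r_e$, where the extremal radius $r_e$ is the zero of $\mu_0'=1+j$, and $r_e=0$ if $q=0$. We measure its size by
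\begin{equation}
\xi=|\Lambda|r_+^\sigma,
\end{equation}
which is $|\Lambda|b^2(r_+/b)^\sigma/g^2(\varepsilon)$ in the original variables.

\section{Thermodynamical quantities}

By an \emph{exterior} we mean a spherically symmetric spacelike slice $r\geq r_+$, with $H(r_+)=0$ and $H>0$ for $r>r_+$, along which
\begin{equation}
\psi\to0,\qquad \int^\infty r^{2+\sigma}\psi'^2dr<\infty, \label{fall}
\end{equation}
and for which the mass
\begin{equation}
M=\frac\mu{2(1-a)},\qquad \mu=\lim_{r\to\infty}\left[\mu_0(r)-H\right]
\end{equation}
is finite. These conditions say that the slice has the asymptotics of the known solutions. They imply $\psi^2=o(r^{-1-\sigma})$ and $\theta=o(r^{-1-\sigma})$. For $\psi=0$, $M$ is the mass of Ref. \cite{HFEP}. A \emph{static black hole} is a static solution with a smooth, possibly degenerate, horizon whose constant time slice is an exterior.

On a general slice we let the prime denote the total derivative, also in Eq. (\ref{theta}). If $\beta=Ne^\delta dt/d\rho$ is the slope of the slice, then $|\beta|<1$ and Eq. (\ref{H}) gives
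\begin{equation}
H'=w+j-\frac A4rH\left[\psi'^2+(1-\beta^2)\varpi^2\right]. \label{slice}
\end{equation}
Hence $h'\leq E(w+j)$. Extending $E$ by zero to $r<r_+$ and integrating, we find
\begin{equation}
\mu\geq\mu[r_+,\psi]\equiv\int_0^\infty\left[(1-E)(1+\lambda r^\sigma)+E\left(\frac z{r^2}+1-w\right)\right]dr, \label{mass}
\end{equation}
with equality for time symmetric data. Mass functionals of this kind are familiar for scalar fields in AdS \cite{HHM,Folk}.

Under a variation $\psi\to\psi+\phi$ that vanishes at large $r$, integration by parts gives
\begin{equation}
\delta\mu=\int_{r_+}^\infty\phi'\left[\frac A2rh\psi'+\int_{r_+}^rEw_\psi\,dr\right]dr, \label{var}
\end{equation}
with $h$ given by the first of Eqs. (\ref{static}). Static black holes are thus the critical points of the mass, as expected from Ref. \cite{SW}. Their charge is $Q=q$, and the surface gravity and the area law give
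\begin{equation}
T=\frac{h'(r_+)}{2\pi\sigma r_+^{\sigma/2}},\qquad S=\pi r_+^{1+\sigma/2}. \label{TS}
\end{equation}

We take the pressure to be $P=-\Lambda/8\pi$. Unlike the $r_+$-dependent pressures of Refs. \cite{HFEP,DKS,DSM}, this choice ensures that phases of equal pressure solve the same field equations. Since $\partial\mu/\partial r_+=h'(r_+)$ and the variation (\ref{var}) vanishes, any differentiable family of static black holes obeys
\begin{equation}
dM=TdS+UdQ+\mathcal VdP,\qquad U=q\int_{r_+}^\infty\frac{E}{r^2}dr,\qquad \mathcal V=4\pi\int_0^\infty(1-E)r^\sigma dr .
\end{equation}

\section{Uniqueness and mass bound for $\alpha^2\geq4/5$}

\subsection{Uniqueness}

Consider a static black hole. Define $x$ by $dx=e^\delta d\rho$, with $x=0$ at the horizon, and put $\Delta=\rho^2Ne^{2\delta}$ and $y=e^\psi$. The Einstein equation $R^t_t+R^\vartheta_\vartheta=V$, where $\vartheta$ is the polar angle, reads $\Delta_{xx}=2-2\rho^2V$. Together with Eq. (\ref{Liou}), it gives for $a\geq4/5$
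\begin{equation}
(\Delta\psi_x)_x=2(1-y),\qquad \Delta_{xx}>2+\frac{4a}{1-a}y\geq2+16y. \label{pair}
\end{equation}
Here $\Delta(0)=0$ and $\Delta_x(0)\geq0$. At infinity $x/r\to1$, and $\Delta$ grows like $x^{2+\sigma}$.

Suppose first that $\psi(0)=0$. The nonnegative quantity $\Delta\psi_x^2/2+2(e^\psi-1-\psi)$ vanishes at $x=0$ and has derivative $-\Delta_x\psi_x^2/2\leq0$. Hence $\psi\equiv0$.

Suppose next that $\psi(0)\neq0$. Then Eq. (\ref{pair}) forces $\Delta_x(0)>0$. In terms of the average $n=x^{-1}\int_0^xy\,dx$, we have
\begin{equation}
xn_x=y-n,\qquad y_x=\frac{2xy(1-n)}\Delta,\qquad \Delta_x>x(2+16n). \label{avg}
\end{equation}

If $y(0)<1$, the three functions
\begin{equation}
1-n,\qquad u_1=\frac{3n}{1+2n}-y,\qquad u_2=\Delta-x^2(1+2n)^2
\end{equation}
are positive for small $x>0$. As long as they stay positive, Eq. (\ref{avg}) gives
\begin{equation}
xn_x\leq\frac{2n(1-n)}{1+2n},\qquad (u_2)_x>4x(1+2n)u_1 .
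\end{equation}
So neither $1-n$ nor $u_2$ can vanish before or together with $u_1$. At a first zero of $u_1$ we would have
\begin{equation}
x(u_1)_x=2y(1-n)\left[\frac1{(1+2n)^2}-\frac{x^2}\Delta\right]>0,
\end{equation}
which is impossible. All three functions therefore remain positive.

If $y(0)>1$, we use $n-1$ and $u_3=y-(1+n)/2$. As long as they are positive, $y$ and $n$ decrease, so that $\Delta>x^2(1+8n)$. Also $xn_x\geq-(n-1)/2$, so $n-1$ cannot reach zero. At a first zero of $u_3$ we would have
\begin{equation}
x(u_3)_x>(n-1)\left[\frac14-\frac{1+n}{1+8n}\right]=\frac{(n-1)(4n-3)}{4(1+8n)}>0,
\end{equation}
which is again impossible.

In both cases $y$ is bounded and $0<|1-n|\leq3|1-y|$. By Eq. (\ref{avg}), the derivative of $\ln|1-y|$ is at most $6xy/\Delta$ in absolute value, and this is integrable at infinity. Thus $y$ cannot tend to $1$, contrary to Eq. (\ref{fall}). We have proved the following.

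\medskip\noindent\textbf{Result 1.} \emph{For $4/5\leq\alpha^2<1$, every static spherically symmetric black hole is a known solution.}

\subsection{A superpotential inequality}

In the spirit of the positive energy theorems of Boucher and Townsend \cite{BT}, we look for a function $Y(\psi)$ such that
\begin{equation}
\mathcal E=Y^2-\frac4AY_\psi^2-w
\end{equation}
has a definite sign. For $7/9\leq a<1$ we choose
\begin{equation}
Y^2=e^{-a\psi}\left(\frac{3+2e^\psi}5\right)^{5a/2}\quad(\psi\leq0),\qquad Y^2=2w-1\quad(\psi\geq0). \label{Y}
\end{equation}
This $Y$ is $C^1$, and $Y=1+O(\psi^2)$. At $a=4/5$ the first expression solves $\mathcal E=0$. This reflects the integrability, found by Dancer and Wang \cite{DW}, of the Ricci-flat equations for a product of factors of dimensions two and eight.

For $\psi\geq0$ we have $w_\psi\geq0$ and, since $a\geq1/2$, also $w_{\psi\psi}\leq a(1-a)w$. Integration gives $w_\psi^2\leq a(1-a)(w^2-1)$. As $4a(1-a)/A\leq1/2$, it follows that
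\begin{equation}
\mathcal E=w-1-\frac{4w_\psi^2}{A(2w-1)}\geq(w-1)\left[1-\frac{w+1}{2(2w-1)}\right]\geq0 .
\end{equation}

For $\psi<0$, put $\eta=1-e^\psi$ and $v=3\eta/(5-2\eta)$, so that $0<v\leq\eta<1$ and $Y_\psi/Y=-av/2$. Then $\mathcal E$ has the sign of
\begin{equation}
B\equiv\ln\frac{w+\mathcal E}w=\frac{5a}2\ln\left(1-\frac{2\eta}5\right)+\ln\left(1-\frac{av^2}{1+a}\right)-\ln(1-a\eta).
\end{equation}
At $a=4/5$, $B$ vanishes identically, because $(5-2\eta)^2-4\eta^2=25-20\eta$. We now use the estimates $\frac52\ln(1-2\eta/5)\geq-\eta-\eta^2/3$ and $1+a-av^2\geq(1+a)(1-a\eta)$. They give
\begin{equation}
\frac{\partial B}{\partial a}\geq\eta^2\left[\frac{a-(1+a)^{-2}}{1-a\eta}-\frac13\right]\geq\eta^2\left[\frac79-\frac{81}{256}-\frac13\right]>0 .
\end{equation}
Consequently,
\begin{equation}
\mathcal E\geq0\ \text{ for all }\psi\ \text{ if }\ \tfrac45\leq a<1,\qquad
\mathcal E<0\ \text{ for all }\psi<0\ \text{ if }\ \tfrac79\leq a<\tfrac45 . \label{sign}
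\end{equation}

\subsection{Mass bound}

Take any exterior, and put $r_*=\max(r_+,r_e)$ and $H_0=\mu_0(r)-\mu_0(r_*)$. The function $\Delta_0=rH_0$ obeys
\begin{equation}
\Delta_0''=2+(2+\sigma)\lambda r^\sigma,\qquad \Delta_0(r_*)=0,\qquad \Delta_0'(r_*)\geq0, \label{D0}
\end{equation}
with $\Delta_0'(r_*)=0$ if $r_*>r_+$. Hence $K=H_0-(r-r_*)^2/r$ is positive for all $r\geq r_+$ other than $r_*$. We compare $H$ with
\begin{equation}
G=\frac{(rY-r_*)^2}r+K=H_0+r(Y^2-1)-2r_*(Y-1).
\end{equation}
Using Eq. (\ref{slice}) and completing a square, we obtain
\begin{equation}
\frac{[E(G-H)]'}E=\mathcal E+\frac A4\left[(rY-r_*)\psi'+\frac{4Y_\psi}A\right]^2+\frac A4r\left[K\psi'^2+(1-\beta^2)H\varpi^2\right].
\end{equation}
For $a\geq4/5$ every term on the right is nonnegative. Now $E(G-H)$ is nonnegative at $r_+$, and it tends to $\mu-\mu_0(r_*)$ at infinity because $r\psi^2\to0$. So this limit is nonnegative. It vanishes only if $\psi=\varpi=0$ and $r_+=r_*$.

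\medskip\noindent\textbf{Result 2.} \emph{For $4/5\leq\alpha^2<1$, every exterior, static or not, satisfies}
\begin{equation}
M\geq\frac{r_*}{2(1-\alpha^2)}+\frac{|\Lambda|r_*^{1+\sigma}}{2(1+\sigma)}+\frac{Q^2}{2r_*},\qquad r_*=\max(r_+,r_e).
\end{equation}
\emph{Equality holds only for slices of the known solutions.}

\section{New black hole solutions for $\alpha^2<4/5$}

We first show that the mass of a small known solution can be lowered. We then show that the lowest mass is attained by a smooth static black hole. Infima of the mass at fixed radius are also used, for AdS black holes with scalar hair, in Ref. \cite{MaxEnt}.

\subsection{Lowering the mass}

We claim that for each $a<4/5$ there is a profile $\chi(r)\leq0$ on $(0,\infty)$, vanishing at large $r$, with
\begin{equation}
D[\chi]\equiv\int_0^\infty(Ew-1)\,dr>0 .
\end{equation}

For $a<7/9$ we have $\sigma>1/4$. The constant in Hardy's inequality $\int r^2\phi'^2dr\geq\frac14\int\phi^2dr$ is sharp. So there is a function $\phi\leq0$, compactly supported in $(0,\infty)$, with
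\begin{equation}
\int(\sigma\phi^2-r^2\phi'^2)\,dr>0. \label{Hardy}
\end{equation}
Since $D[s\phi]$ equals $As^2/4$ times this integral, up to $O(s^3)$, a small multiple of $\phi$ will do.

For $7/9\leq a<4/5$ we need a profile of large amplitude. We solve $r\chi'=-4Y_\psi/(AY)$, with $Y$ from Eq. (\ref{Y}), and find
\begin{equation}
\frac{e^{3\chi}}{(1-e^\chi)^5}=r^{6/(1+a)},\qquad (rEY^2)'=E(w+\mathcal E).
\end{equation}
As $r\to0$, both $Y^2$ and $w$ are $O(r^{-2\gamma})$, with $2\gamma<1$. As $r\to\infty$, both $\chi$ and $r\chi'$ are $O(r^{-\nu})$, with $\nu=6/[5(1+a)]>1/2$. Thus $r(EY^2-1)$ vanishes at both ends, and Eq. (\ref{sign}) gives $D[\chi]=-\int E\mathcal E\,dr>0$. We now cut $\chi$ off smoothly between $R$ and $2R$. The integrand of $D$ remains $O(r^{-2\gamma})$ near zero and $O(r^{-2\nu})$ near infinity, uniformly in $R$. By dominated convergence $D$ stays positive for large $R$, which proves the claim.

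Fix $\epsilon>0$ such that $\int_\epsilon^\infty(Ew-1)dr>0$ for $\chi$, and take $\psi(r)=\chi(\epsilon r/r_+)$. From Eq. (\ref{mass}) and $j\leq\lambda r^\sigma$,
\begin{equation}
\mu_0(r_+)-\mu[r_+,\psi]\geq\frac{r_+}\epsilon\left[\int_\epsilon^\infty(Ew-1)\,dr-\frac{(1-a)\xi}{\epsilon^\sigma}\int_\epsilon^\infty(1-E)r^\sigma dr\right],
\end{equation}
where both integrals are evaluated on $\chi$ and depend only on $a$. There is therefore a number $\xi_0(\alpha)>0$ such that, for every charge,
\begin{equation}
\mu[r_+,\psi]<\mu_0(r_+)\qquad\text{whenever}\quad\xi<\xi_0 . \label{lower}
\end{equation}

\subsection{Existence of a minimizer}

Fix $q$, $\tau\geq0$ and $r_L>0$. We minimize
\begin{equation}
\mathcal F[r_+,\psi]=\mu[r_+,\psi]-\tau r_+^{1+\sigma/2}
\end{equation}
over all $r_+\geq r_L$ and all $\psi\leq0$ in $H^1_{\rm loc}(r_+,\infty)$ that obey Eq. (\ref{fall}). Positivity of $H$ is not imposed; it will be derived. For $\tau=2\pi(1-a)T$, we have $\mathcal F=2(1-a)(M-TS)$. Note that $w\leq e^{a|\psi|}$ and $-w\leq w_\psi\leq0$ for $\psi\leq0$.

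Define $L>r_+$ by
\begin{equation}
L^{1+\sigma}=2(1+\sigma)\int_0^\infty(1-E)r^\sigma dr .
\end{equation}
Since $1-E$ is nonincreasing, $1-E\leq\frac12(L/r)^{1+\sigma}$. Hence $\theta\leq(L/r)^{1+\sigma}$ for $r\geq L$. The Schwarz inequality gives $|\psi(r)-\psi(\tilde r)|^2\leq(4/A)\theta(r)\ln(\tilde r/r)$ for $r<\tilde r$. We apply it on successive intervals $[2^ir,2^{i+1}r]$ when $r\geq L$, and on $[r,L]$ when $r<L$. With constants $C$ depending only on $a$, this yields
\begin{align}
|\psi|&\leq C(L/r)^{(1+\sigma)/2}&&(r\geq L), \label{b1}\\
a|\psi|&\leq C+2\sqrt{\gamma\theta\ell},\qquad Ew\leq Ce^{2\sqrt{\gamma\theta\ell}-\theta}\leq C(L/r)^\gamma&&(r<L), \label{b2}
\end{align}
where $\ell=\ln(L/r)$. It follows that $\int E(w-1)dr\leq CL$, and so
\begin{equation}
\mathcal F\geq\frac{\lambda L^{1+\sigma}}{2(1+\sigma)}-CL-\tau L^{1+\sigma/2}. \label{coer}
\end{equation}
Thus $\mathcal F$ is bounded below, and $L$ has an upper bound $L_0$ along a minimizing sequence $(r_i,\psi_i)$. Equations (\ref{b1}) and (\ref{b2}) remain true with $L_0$ in place of $L$.

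After passing to a subsequence, $r_i\to\bar r$, and the monotone functions $E_i$ converge pointwise to some $\bar E$ by Helly's theorem. Let $\hat r=\inf\{r:\bar E>0\}$, so that $\hat r\geq\bar r$. On $(\hat r,\infty)$ the $\psi_i$ are locally bounded in $H^1$, and we may assume that they converge weakly and locally uniformly to some $\psi\leq0$. Below $\hat r$, Eq. (\ref{b2}) gives $E_iw(\psi_i)\to0$.

Let $\theta$ belong to the limit $\psi$. Weak lower semicontinuity, applied on each interval, shows that $\bar Ee^\theta$ is nondecreasing and tends to $1$ at infinity. It is therefore the distribution function of a probability measure $\pi_0$ on $[\hat r,\infty)$. In other words, $\bar E$ is almost everywhere the $\pi_0$-average over $s$ of the functions $E$ of the pairs $(s,\psi)$.

The integrand of Eq. (\ref{mass}) is affine in $E$. We apply Fatou's lemma to its first term, which also shows that $\psi$ obeys Eq. (\ref{fall}). To its second term we apply dominated convergence, using Eqs. (\ref{b1}) and (\ref{b2}). Since $s\geq\bar r$, we obtain
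\begin{equation}
\inf\mathcal F\geq\int\mu[s,\psi]\,d\pi_0(s)-\tau\bar r^{1+\sigma/2}\geq\int\mathcal F[s,\psi]\,d\pi_0(s).
\end{equation}
Hence some pair $(s,\psi)$ is a minimizer. We rename it $(r_+,\psi)$.

\subsection{Regularity of the horizon}

We need two cases:
\begin{equation}
\text{(i)}\quad\tau=0,\ \ r_L>r_e;\qquad\qquad\text{(ii)}\quad\tau>0,\ \ q\neq0 .
\end{equation}
The replacement $\psi\to-|\psi|$ leaves $\theta$ unchanged. Our pair therefore minimizes, without any sign constraint, the functional in which $w$ is replaced by the $C^1$ function $w(-|\psi|)$. We may then use Eq. (\ref{var}) with $\phi'$ compactly supported in $(r_+,\infty)$. This gives Eqs. (\ref{static}), whose integrals converge by Eq. (\ref{b2}).

In case (i), $w+j\geq cw\geq c|w_\psi|$ with $c=\min(1,1+j(r_L))>0$. In case (ii), comparison with the pairs $(r,\psi)$ for $r>r_+$ gives
\begin{equation}
h(r)=\mu[r,\psi]-\mu[r_+,\psi]\geq\tau\left(r^{1+\sigma/2}-r_+^{1+\sigma/2}\right), \label{hpos}
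\end{equation}
while $E|w_\psi|$ is bounded. In both cases $h>0$ for $r>r_+$, and Eq. (\ref{static}) shows that $\psi'$ is bounded near $r_+$. Thus $\theta(r_+)$ is finite and $h'(r_+)>0$.

Equation (\ref{static}) now expresses $r\psi'$ as a constant times the ratio of the averages of $Ew_\psi$ and $E(w+j)$ over $[r_+,r]$, with a positive denominator. By induction on the number of derivatives, $\psi$ and $H$ are smooth up to $r_+$. The minimizer is therefore a static black hole with a nondegenerate horizon. The same equation shows that either $\psi\equiv0$, or $\psi<0$ and $\psi'>0$ everywhere.

It remains to locate $r_+$. If $r_+>r_L$, we can extend $\psi$ inward as a constant and vary $r_+$ in both directions, which gives
\begin{equation}
h'(r_+)=\tau(1+\sigma/2)r_+^{\sigma/2}. \label{temp}
\end{equation}
In case (i) this contradicts $h'(r_+)>0$, so $r_+=r_L$.

In case (ii) we take $r_L\leq1$. By Eq. (\ref{coer}) and comparison with the pair $(1,0)$, $L_0$ can be chosen independent of $r_L$. The constants below may depend on $a$, $\lambda$, $z$ and $\tau$, but not on $r_L$. Suppose that $r_+$ is small, and put $\ell=\ln(L_0/r_+)$. Positivity of $h'(r_+)$ requires $w>z/r_+^2-\lambda r_+^\sigma$ at the horizon, so $a|\psi(r_+)|\geq2\ell-C$. By Eq. (\ref{b2}), $X=2\sqrt{\gamma\theta(r_+)\ell}$ is also at least $2\ell-C$. In this range $X-X^2/(4\gamma\ell)$ decreases with $X$, and therefore
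\begin{equation}
h'(r_+)\leq2Ew\leq Ce^{X-X^2/(4\gamma\ell)}\leq Ce^{(2-1/\gamma)\ell}\leq Cr_+^{(1-a)/a}.
\end{equation}
On the other hand, Eq. (\ref{hpos}) gives $h'(r_+)\geq\tau r_+^{(1-a)/(1+a)}$. The two bounds conflict for small $r_+$, so $r_+$ has a positive lower bound independent of $r_L$. Choosing $r_L$ below this bound, we obtain Eq. (\ref{temp}). By Eq. (\ref{TS}), the Hawking temperature is then $T=\tau/[2\pi(1-a)]$.

\medskip\noindent\textbf{Result 3.} \emph{Let $0<\alpha<1$, and consider the exteriors of charge $Q$ with $\psi\leq0$. For each $r_+>r_e$, the least mass at horizon radius $r_+$ is attained by a smooth static black hole. If $Q\neq0$, then for each $T>0$ the least value of $M-TS$ is attained by a smooth static black hole of temperature $T$.}
\medskip

A minimizer with $\mu<\mu_0(r_+)$ cannot have $\psi\equiv0$. Combining Result 3 with Eq. (\ref{lower}), we reach the converse of Results 1 and 2.

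\medskip\noindent\textbf{Result 4.} \emph{Let $0<\alpha^2<4/5$. For every nonextremal known solution with $\xi<\xi_0(\alpha)$, there is a static black hole with the same entropy, charge and asymptotics, with $\psi<0$ everywhere, and with strictly smaller mass.}
\medskip

For $a\geq1/2$, the restriction to $\psi\leq0$ in Result 3 can be dropped. Indeed, for $s\geq0$ we then have $w(-s)-w(s)=2(1-a)\sinh as-2a\sinh(1-a)s\geq0$, so passing to $-|\psi|$ does not raise $\mu[r_+,\psi]$.

For small $a$ the restriction is needed. Take $r_+\geq r_e$, with $\psi=[2(1-a)/A]\ln(R/r)$ for $r<R$ and $\psi=0$ beyond. Then $Ew\geq a(R/r)^{(1-a)^2/A}$ for $r<R$, so $\mu\leq CR^{1+\sigma}-cR^{(1-a)^2/A}$ with $c>0$. For $a<(5-\sqrt{17})/4$ the second power is the larger one. The mass is then unbounded below at fixed entropy and charge, and these black holes are at best metastable.

\section{Radial stability}

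Consider a perturbation $\phi(r)e^{\omega t}$ of $\psi$ about a static black hole, with $\omega\neq0$. By Eq. (\ref{H}), the perturbation of $H$ vanishes at $r_+$. By Eq. (\ref{var}), the right side of Eq. (\ref{wave}) is $-(2/A)\,\delta\mu/\delta\psi$ at fixed $r_+$. Hence $-\omega^2$ is an eigenvalue of the second variation of the mass with respect to a positive weight. There are no growing radial modes when this second variation is nonnegative, and there is an instability when it has a negative direction.

The new black holes minimize the mass at fixed $r_+$. They have $\psi<0$, so the sign constraint does not restrict small variations of compact support. They are therefore radially stable.

For a known solution the second variation is proportional to
\begin{equation}
\mathcal Q[\phi]=\int_{r_+}^\infty\left(\Delta_0\phi'^2-\sigma\phi^2\right)dr .
\end{equation}
Equation (\ref{D0}) gives $\Delta_0\geq(1+\sigma\xi)(r-r_+)^2$. By Hardy's inequality, $\mathcal Q\geq0$ whenever $1+\sigma\xi\geq4\sigma$, that is, for
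\begin{equation}
\xi\geq\xi_*=\frac{7-9\alpha^2}{2(1-\alpha^2)} .
\end{equation}
This bound is sharp. At extremality, $\Delta_0/(r-r_+)^2\to1+\sigma\xi$ at the horizon. For $\xi<\xi_*$, a test function supported close to $r_+$ therefore makes $\mathcal Q$ negative, and by continuity $\mathcal Q$ stays negative for slightly smaller charge. Furthermore, $\Delta_0\leq r^2[1+\lambda r^\sigma/(1+\sigma)]$. For $a<7/9$ and small $\xi$, a dilation of the function in Eq. (\ref{Hardy}) thus gives $\mathcal Q<0$ for every charge. Finally, $\mathcal Q[-|\phi|]=\mathcal Q[\phi]$, so any instability lowers the mass within the class of Result 3.

\medskip\noindent\textbf{Result 5.} \emph{The known solutions of a given size are radially stable for all charges if and only if $\xi\geq\xi_*$. For every radially unstable, nonextremal known solution there is a radially stable static black hole with the same entropy and charge and with smaller mass.}
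\medskip

The value $\alpha^2=7/9$, at which $\xi_*$ vanishes, is the critical dimension of Refs. \cite{GH,Hartnoll}. The second statement of Result 5 answers the question of Ref. \cite{Hartnoll} for horizons $S^2\times X^p$, within the symmetric sector. For $7/9\leq\alpha^2<4/5$ all known solutions are radially stable, so linear theory gives no sign of the black holes of Result 4. Near-extremal solutions have positive heat capacity, so the thermal criterion of Ref. \cite{HFEP} does not detect their instability.

Equation (\ref{Liou}) also covers two further cases considered in Ref. \cite{HFEP}. For $\alpha>1$ and a spherical horizon, $\Psi$ is negative at large $r$, and the static region ends at a second horizon. The relevant form is $\int(\rho^2\Psi\phi'^2-2\phi^2)dr$. A constant $\phi$, cut off slowly in the tortoise coordinate, makes it negative, so all these black holes are unstable. For flat and hyperbolic horizons, the right side of Eq. (\ref{Liou}) is multiplied by $k=0$ or $-1$. Static solutions then obey $(\Delta\psi\psi_x)_x\geq0$, so $\psi^2$ is nondecreasing and $\psi\to0$ forces $\psi\equiv0$.

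\section{Phase transitions in extended phase space}

Let $Q\neq0$. For the known solutions, Eq. (\ref{TS}) gives $T\propto r_+^{-\sigma/2}[1+j(r_+)]$. The heat capacity then has the sign of
\begin{equation}
\sigma(\lambda r_+^\sigma-1)+(4+\sigma)\frac z{r_+^2},
\end{equation}
which is convex in $\ln r_+$. This expression has a double zero at
\begin{equation}
r_c^2=\frac{2(3+\alpha^2)}{1-\alpha^2}Q^2,\qquad P_c=\frac1{8\pi\sigma r_c^\sigma}.
\end{equation}
For $P<P_c$ it is negative at $r_c$ and has two zeros $r_1<r_c<r_2$. These separate the small, intermediate and large branches, as for charged AdS black holes \cite{KM}. Within the known family, the small branch has the least free energy up to a coexistence temperature $T_*$, and the large branch has it above $T_*$.

For $\alpha^2\geq4/5$, Result 1 shows that there are no other static phases. Result 2 shows that no exterior has a lower value of $M-TS$ than the best known solution, since $S(r_*)\geq S(r_+)$.

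For $\alpha^2<4/5$, the whole small branch obeys $\xi<8\pi Pr_c^\sigma=P/(\sigma P_c)$. If $P<\min(1,\sigma\xi_0)P_c$, Eq. (\ref{lower}) applies to each of its members. For $T\leq T_*$ there is then an exterior with $\psi\leq0$ whose value of $M-TS$ is below that of every known solution. By continuity, this persists slightly above $T_*$. The minimizer of Result 3 must then be a new black hole.

\medskip\noindent\textbf{Result 6.} \emph{For $4/5\leq\alpha^2<1$, the Van der Waals diagram of the known solutions is the complete phase diagram of spherically symmetric black holes. For $0<\alpha^2<4/5$ and $P<\min(1,\sigma\xi_0)P_c$, there is a temperature $T_1>T_*$ such that, at each $0<T<T_1$, a new black hole has lower free energy than every known solution with the same $T$, $P$ and $Q$.}
\medskip

In the second range, neither of the two known phases is the equilibrium state on the low pressure part of their coexistence line.

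\section{Conclusion}

We studied the charged dilatonic black holes of gravity's rainbow without the ansatz $R=e^{\alpha\Phi}$. For $4/5\leq\alpha^2<1$, the solutions of Ref. \cite{HFEP} are the only static spherical black holes, and they minimize the mass at given entropy and charge. For every smaller nonzero coupling, there are additional radially stable black holes, which are thermodynamically preferred at low pressure and temperature. The threshold does not depend on the rainbow functions, which only set the scales at which the new phase appears. With $f=g=1$, the results apply equally to the undeformed four-dimensional solutions of Refs. \cite{CHM,Sheykhi} with this potential.

All our statements concern spherically symmetric fields at a fixed probe energy. We have not determined the best value of $\xi_0$, the full boundary of the new phase, or the order of the transition across it. These questions and the stability under nonspherical perturbations remain open.

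\end{document}
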